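# Global instability of charged particles in ABC magnetic fields at every energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a charged particle in the ABC magnetic field with $A=1$, $B=\varepsilon\hat B$, $C=\varepsilon\hat C$. For all $\hat B\hat C\neq0$ and every energy $E>0$, we prove that the horizontal momentum drifts by an amount independent of $\varepsilon$ when $\varepsilon$ is small. For $E>1/2$ the mechanism is Arnold diffusion. Outside a discrete set of energies contained in $(1/2,2)$, the momentum follows any itinerary around a whole circle, across all resonances, taking time $O(\varepsilon^{-1}\log(1/\varepsilon))$ per turn. An exact formula for the Melnikov coefficient replaces all computer-assisted verification. For $E\le1/2$, a set of positive measure drifts in time $O(1/\varepsilon)$.

## 1. Introduction

How far a charged particle can wander in a static magnetic field is a basic question in plasma confinement. The ABC fields of Arnold and Childress,

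$$\mathbf B=(A\sin z+C\cos y,\; B\sin x+A\cos z,\; C\sin y+B\cos x),$$

are a natural test case because they are periodic and force-free. Since $\operatorname{curl}\mathbf B=\mathbf B$, the Lorentz equation $\ddot q=\dot q\times\mathbf B$ is the Hamiltonian system on $\mathbb T^3\times\mathbb R^3$ given by

$$H=\tfrac12\,|(p_x,p_y,p_z)-\mathbf B(q)|^2 .$$

We take $A=1$, $B=\varepsilon\hat B$, $C=\varepsilon\hat C$, with $\varepsilon>0$. For $\varepsilon=0$ the horizontal momentum

$$p=(p_x,p_y)=r(\sin\alpha,\cos\alpha)$$

is conserved. We ask how far, and how fast, it can move for small $\varepsilon$.

Luque and Peralta-Salas proved non-integrability and chaos for this system in [LP13]. In [LP17] they obtained Arnold diffusion [Ar] by the geometric method of [DLS06, DLS08]. Their theorem concerns momenta in a rectangle of the open first quadrant and assumes three non-degeneracy and transversality conditions. They verified these by computer, for instance for $\hat B=10$, $\hat C=0.1$ on $[0.1,0.9]\times[0.5,0.9]$. The theorem gives no time estimate, does not reach the strong resonances $p_x=0$ and $p_y=0$, and involves only energies above $1/2$. We know of no later improvement for this system.

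The general theory has advanced considerably. The time scale $\varepsilon^{-1}\log(1/\varepsilon)$ was obtained by Berti, Biasco and Bolle [BBB] and by Treschev [Tr04, Tr12], and the crossing of strong resonances is studied in [DT]. Mechanisms that avoid KAM tori are given in [GLS, GT]. Genericity in the analytic class is treated in [CL] and in the recent preprint [Gu]. These results concern generic perturbations or assume Melnikov-type conditions, so they do not decide what happens for the ABC family.

**Main Theorem (informal statement).** *Let $\hat B\hat C\ne0$, fix the energy $E>0$, and let $\varepsilon$ be small.*

1. *If $E>1/2$ lies outside a discrete set $\mathcal E\subset(1/2,2)$, then $p$ can follow any itinerary along the whole circle $r=\sqrt{2E}-1$, taking time $O(\varepsilon^{-1}\log(1/\varepsilon))$ per turn. This time is optimal among trajectories that stay near the circle.*
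2. *If $E\in\mathcal E$, the same holds on every closed arc that avoids a finite set of directions.*
3. *If $E\le1/2$, then $\alpha$ changes by order one in time $O(1/\varepsilon)$, on a set of measure at least $c\sqrt\varepsilon$.*

The condition $\hat B\hat C\ne0$ is necessary: otherwise $p_x$ or $p_y$ is conserved, and $p$ cannot drift along a circle. Choosing a nearby energy outside $\mathcal E$ gives the following consequence.

**Corollary 1.1.** *Let $\hat B\hat C\neq0$, $|p^0|=|p^1|>0$ and $\delta>0$. For all small $\varepsilon$, some trajectory with energy within $\delta$ of $\frac12(1+|p^0|)^2$ goes from $|p-p^0|<\delta$ to $|p-p^1|<\delta$ in time $O(\varepsilon^{-1}\log(1/\varepsilon))$.*

We do not decide whether $\mathcal E$ is empty. Our threshold for $\varepsilon$ is not uniform in $E$ or in $\hat B/\hat C$.

The proof has the following steps.

- **Inner dynamics** (Section 3). We describe the flow on a compact normally hyperbolic invariant manifold (NHIM) in the energy level.
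- **Outer dynamics** (Section 4). We compute the effect of one homoclinic excursion and shadow it with explicit time bounds.
- **Combination of both dynamics** (Section 5). We choose the excursions one at a time so that $\alpha$ moves as prescribed. Waiting for a favourable phase near resonances is an idea from [BBB, Tr04].
- **Non-degeneracy** (Section 6). We express the Melnikov coefficient through an entire function of two variables and control its zeros. This is the main new ingredient.
- **Low energies** (Section 7). Here the drift comes from a degenerate resonance.

## 2. Setting of the problem and statement of the main theorems

### 2.1. Geometry of the unperturbed problem

Hamilton's equations give

$$\dot p_x=\varepsilon\hat B(\dot y\cos x-\dot z\sin x),\qquad \dot p_y=\varepsilon\hat C(\dot z\cos y-\dot x\sin y).\tag{2.1}$$

Put $\mathbf e(\alpha)=(\sin\alpha,\cos\alpha)$, $\mathbf e^\perp(\alpha)=(\cos\alpha,-\sin\alpha)$ and $\psi=z-\alpha-\pi$. For $\varepsilon=0$,

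$$H_0=\tfrac12(1+r)^2+\tfrac12p_z^2-2r\sin^2(\psi/2),\qquad(\dot x,\dot y)=r\,\mathbf e(\alpha)+\mathbf e(\alpha+\psi).\tag{2.2}$$

Fix $E>1/2$ and set

$$v=\sqrt{2E},\qquad \rho=v-1,\qquad\lambda=\sqrt\rho .$$

The level $H_0=E$ contains the invariant three-torus $\Lambda_0=\{\psi=p_z=0,\ r=\rho\}$, with coordinates $(x,y,\alpha)$. On it, $(\dot x,\dot y)=\omega:=v\,\mathbf e(\alpha)$, and the normal exponents are $\pm\lambda$. One family of homoclinic orbits is

$$\psi=2\theta,\quad p_z=2\lambda\sin\theta,\quad (x,y)=(X,Y)+\omega t+\tfrac2\lambda\,\mathbf e(\alpha+\theta),\qquad\theta=2\arctan e^{\lambda t},\tag{2.3}$$

where $(X,Y)$ is constant and $\dot\theta=\lambda\sin\theta$.

With $\nu=(v/\lambda)\sin\alpha$, define the *Melnikov coefficient*

$$m(\alpha)=\int_0^\pi\exp\Big(i\nu\log\tan\tfrac\theta2+\tfrac{2i}\lambda\sin(\alpha+\theta)\Big)\Big(1+\frac{i\cos\theta}{\lambda\sin\alpha}\Big)d\theta .\tag{2.4}$$

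When $\sin\alpha=0$, the integral of the exponential against $\cos\theta$ vanishes by the symmetry $\theta\mapsto\pi-\theta$. Hence $m$ extends analytically to all real $\alpha$. Let

$$Z_E=\{\alpha\in\mathbb R: m(\alpha)\,m(\alpha+\pi/2)=0\},\qquad\mathcal E=\{E>1/2:Z_E\ne\emptyset\}.$$

These sets do not depend on $\hat B,\hat C$.

### 2.2. Main theorems

Along a trajectory, $\alpha(t)$ denotes a continuous real lift.

**Theorem 2.1.** *Let $\hat B\hat C\ne0$ and $E>1/2$.*

**(a)** *The set $Z_E$ is finite modulo $2\pi$. The set $\mathcal E$ is contained in $(1/2,2)$ and can accumulate only at $1/2$.*

**(b)** *Let $I\subset\mathbb R\setminus Z_E$ be a closed interval; if $E\notin\mathcal E$, one may take $I=\mathbb R$. There are $K,\varepsilon_0>0$ with the following property. For $0<\varepsilon<\varepsilon_0$ and any sequence $\alpha_0,\alpha_1,\dots$ in $I$, there are a trajectory of energy $E$ and times $0=t_0<t_1<\cdots\to\infty$ such that*

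$$|\alpha(t_j)-\alpha_j|\le K\sqrt\varepsilon,\qquad t_{j+1}-t_j\le K\big(1+|\alpha_{j+1}-\alpha_j|\big)\frac{\log(1/\varepsilon)}\varepsilon .$$

*For $t_j\le t\le t_{j+1}$ we have $|r(t)-\rho|\le K\varepsilon$, and $\alpha(t)$ is within $K\sqrt\varepsilon$ of the segment from $\alpha_j$ to $\alpha_{j+1}$.*

**(c)** *Given $\theta_0\in(0,1)$ and $D>0$, there is $c>0$ such that the following holds for small $\varepsilon$. If a trajectory of energy $E$ satisfies $|r-\rho|\le\varepsilon^{\theta_0}$ on $[0,T]$ and $|\alpha(T)-\alpha(0)|\ge D$, then $T\ge c\,\varepsilon^{-1}\log(1/\varepsilon)$.*

**Theorem 2.2.** *Let $\hat B\hat C\neq0$ and $0<E\le1/2$. There are $r_*,c,T_0>0$ such that, for small $\varepsilon$, the level $H=E$ contains a set of initial conditions of Liouville measure at least $c\sqrt\varepsilon$ for which*

$$r(t)=r_*+o(1)\ \text{ on }[0,T_0/\varepsilon],\qquad|\alpha(T_0/\varepsilon)-\alpha(0)|\ge c .$$

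**Remark 2.3.** The theorem of [LP17] is stated for two arbitrary points of a rectangle. However, a transition chain lies in one energy level, and $H=\frac12(1+r)^2+O(\varepsilon)$ on the NHIM. A chain can therefore only join momenta whose moduli agree up to $O(\varepsilon)$. This is why Theorem 2.1 is stated on circles.

If the energy is left unbounded, any two momenta $p^0,p^1$ can be joined to any accuracy whenever $BC\ne0$, for a reason unrelated to diffusion. Write $p^1-p^0=S(-B\sin x_0,C\cos y_0)$ with $S>0$. Start at $(x_0,y_0,0)$ with $p=p^0$ and $p_z=N$. As $N\to\infty$, the equations in the time $Nt$ tend to

$$x'=y'=0,\qquad z'=1,\qquad p'=(-B\sin x_0,C\cos y_0).$$

Thus $p(S/N)\to p^1$.

Below, $K$ and $c$ denote positive constants independent of $\varepsilon$, which may change from line to line.

## 3. Inner dynamics on the normally hyperbolic manifold

### 3.1. Adapted coordinates

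With the velocity as a coordinate, the energy level is a fixed manifold $\mathbb T^3\times S^2$. The torus $\Lambda_0$ is compact and has no boundary, its normal bundles are trivial, and tangent vectors to it grow at most linearly.

We use the following classical result [Fe, HPS]. In this situation, for any finite order of smoothness and small $\varepsilon$, the manifold persists together with its local stable and unstable manifolds and their fibrations. All these objects have that order of smoothness jointly with $\varepsilon$.

Straightening them gives the Fenichel normal form [Jo]. There are $C^5$ coordinates $(\xi,s,u)\in\mathbb T^3\times[-\delta,\delta]^2$, depending on $\varepsilon$ in a $C^5$ way, in which

$$\dot\xi=\mathcal X_\varepsilon(\xi)+su\,g,\qquad\dot s=-\lambda_s s,\qquad\dot u=\lambda_u u.\tag{3.1}$$

Here $g,\lambda_s,\lambda_u$ are $C^2$ functions, and $\lambda_s,\lambda_u\in[0.9\lambda,1.1\lambda]$ for small $\delta$ and $\varepsilon$. The NHIM is $\Lambda_\varepsilon=\{s=u=0\}$. We write $\phi_t$ for the flow of $\mathcal X_\varepsilon$.

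The chart at $\varepsilon=0$ may be prescribed, by composing the family with a fixed transition map. We choose it so that the last component of $\xi$ is $\alpha$ and

$$u=\sqrt r\sin(\psi/2)+p_z/2,\qquad s=\sqrt r\sin(\psi/2)-p_z/2 .$$

Then (2.2) gives

$$\tfrac12(1+r)^2=E+2su\qquad(\varepsilon=0).\tag{3.2}$$

After reparametrising $\xi$, we may also assume that $\xi=(x,y,\alpha)$ on $\Lambda_\varepsilon$ for every $\varepsilon$. We give $\mathbb T^3$ a flat metric in which $d\alpha$ has a large constant weight, so that $\|D\mathcal X_\varepsilon\|\le\lambda/10$.

On $\Lambda_\varepsilon$ the quantities $\psi$, $p_z$ and $r-\rho$ are $O_{C^1}(\varepsilon)$. By (2.1), the inner flow is

$$(\dot x,\dot y)=\omega+O(\varepsilon),\qquad\dot\alpha=\frac{\varepsilon v}\rho\big(\hat B\cos^2\!\alpha\,\cos x+\hat C\sin^2\!\alpha\,\sin y\big)+O(\varepsilon^2).\tag{3.3}$$

### 3.2. Corrected momenta

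We use the first-order invariants of [LP17]:

$$F_1=p_x-\varepsilon\hat B\cot\alpha\,\sin x,\qquad F_2=p_y-\varepsilon\hat C\tan\alpha\,\cos y .$$

They are considered where $\sin\alpha$, respectively $\cos\alpha$, is bounded away from zero. By (2.2),

$$\dot y-\dot x\cot\alpha=-\frac{\sin\psi}{\sin\alpha}+O(\varepsilon),\qquad\dot x-\dot y\tan\alpha=\frac{\sin\psi}{\cos\alpha}+O(\varepsilon).$$

Hence $F=(F_1,F_2)$ satisfies $\dot F=\varepsilon f+O(\varepsilon^2)$, where

$$f_1=\hat B\operatorname{Re}\Big[e^{ix}\Big(ip_z-\frac{\sin\psi}{\sin\alpha}\Big)\Big],\qquad f_2=\hat C\operatorname{Re}\Big[e^{iy}\Big(p_z+\frac{i\sin\psi}{\cos\alpha}\Big)\Big].\tag{3.4}$$

Since $f$ vanishes on $\Lambda_0$,

$$F=\rho\,\mathbf e(\alpha)+O_{C^1}(\varepsilon),\qquad\dot F=O(\varepsilon^2)\qquad\text{on }\Lambda_\varepsilon.\tag{3.5}$$

## 4. Outer dynamics

### 4.1. One homoclinic excursion

The flow near (2.3) defines a map $(\xi,s)\mapsto(\xi^+,u^+)$ from the section $u=\delta$ to the section $s=-\delta$, for small $|s|$ and $\varepsilon$.

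The orbit (2.3) meets these sections at times $\mp t_*$, where $2\lambda\operatorname{sech}(\lambda t_*)=\delta$. It is asymptotic to $(X,Y)+\omega t\pm\frac2\lambda\mathbf e(\alpha)$ as $t\to\mp\infty$. Therefore, for $\varepsilon=s=0$ and $\xi=(x,y,\alpha)$,

$$u^+=0,\qquad\xi^+=\phi_\tau(\xi),\qquad(X,Y)=(x,y)+\tfrac\tau2\omega,\qquad\tau:=2t_*-\frac4{\lambda v}.$$

With this $(X,Y)$, define

$$\kappa(\xi)=\Big(2\hat B\operatorname{Re}\big[i\,m(\alpha)e^{iX}\big],\ 2\hat C\operatorname{Re}\big[m(\alpha+\tfrac\pi2)e^{iY}\big]\Big),\qquad k(\xi)=\frac{\kappa\cdot\mathbf e^\perp}\rho .$$

**Proposition 4.1.** *For $s=0$, the point $\xi'=\phi_{-\tau}(\xi^+)$ satisfies $\xi'=\xi+O(\varepsilon)$, and*

$$u^+=-\frac\varepsilon{2\delta}\,\omega\cdot\kappa(\xi)+O_{C^1}(\varepsilon^2),\qquad\alpha(\xi')=\alpha+\varepsilon k(\xi)+O(\varepsilon^2).$$

*Proof.* By smoothness, it suffices to identify the first-order terms. They are continuous in $\xi$, so we may assume $\sin\alpha\cos\alpha\ne0$. We cut off $\cot$ and $\tan$ away from this value of $\alpha$, so that $F$ is defined for all directions.

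In the coordinates (3.1), put $w^-=(\xi,0,\delta)$, $w^+=(\xi^+,-\delta,u^+)$ and $\tilde w=(\xi^+,-\delta,0)$.

The difference $F(w^-)-F(\xi)$ is the integral over $t<0$ of the difference of $\dot F$ along the orbits of $w^-$ and $\xi$. The integrand is $O(\varepsilon e^{-0.9\lambda|t|})$. The same applies to $F(\xi^+)-F(\tilde w)$ for $t>0$. Add the increment $F(w^+)-F(w^-)$, and use dominated convergence and $f|_{\Lambda_0}=0$. This gives

$$\big[F(\xi^+)-F(\xi)\big]+\big[F(w^+)-F(\tilde w)\big]=\varepsilon\int_{\mathbb R}f\,dt+o(\varepsilon),$$

with the integral taken along (2.3). On that orbit $p_z\,dt=2\,d\theta$ and $\sin\psi\,dt=\frac2\lambda\cos\theta\,d\theta$. By (3.4) and (2.4), the integral equals $\kappa(\xi)$.

By (3.5), the first bracket is $\rho(\alpha(\xi')-\alpha)\mathbf e^\perp+O(\varepsilon^2)$. By (3.2), the second is $-(2\delta/v)u^+\mathbf e+O(\varepsilon^2)$. Taking components along $\mathbf e$ and $\mathbf e^\perp$ proves the proposition. ∎

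Enlarge $I$ slightly, keeping it disjoint from $Z_E$. For $\alpha\in I$ we can write

$$\kappa=\big(b_1\sin(x-x_*),\ b_2\sin(y-y_*)\big),$$

where $b_1,b_2\ge c$ and $b_1,b_2,x_*,y_*$ are smooth functions of $\alpha$. Fix $k_0>0$ with $2\rho k_0\le\min(b_1,b_2)$ on $I$. For $|k|\le k_0$, put

$$Q(\alpha,k)=\Big(x_*+\arcsin\frac{\rho k\cos\alpha}{b_1},\ y_*-\arcsin\frac{\rho k\sin\alpha}{b_2}\Big).$$

The points $(Q(\alpha,k),\alpha)$ form a surface $\Sigma$. On it $\kappa=\rho k\,\mathbf e^\perp$, so $\omega\cdot\kappa=0$ and the parameter $k$ agrees with $k(\xi)$. The derivative of $\omega\cdot\kappa$ along $\mathcal X_0$ on $\Sigma$ is

$$b_1\omega_1^2\cos(x-x_*)+b_2\omega_2^2\cos(y-y_*)\ge c.\tag{4.1}$$

Thus $\Sigma$ is uniformly transversal to the inner flow, including at resonances.

### 4.2. Shadowing

Put $L=10\lambda^{-1}\log(1/\varepsilon)$. A $C^1$ curve $\{(\xi(u),-\delta,u):|u|\le\varepsilon^2\}$ with $|d\xi/du|\le\varepsilon^{-2}$ is called *admissible*, with *base* $\xi(0)$.

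**Lemma 4.2.** *Let $\Gamma$ be admissible with base $\xi_0$, and suppose that $\eta=\phi_T(\xi_0)\in\Sigma$ for some $T\ge L+1$. The flow carries a compact subarc of $\Gamma$, in time $T+O(1)$, onto an admissible curve with base $\phi_\tau(\eta')$, where*

$$\eta'=\eta+O(\varepsilon),\qquad\alpha(\eta')=\alpha(\eta)+\varepsilon k(\eta)+O(\varepsilon^2).\tag{4.2}$$

*Along the connecting orbits, $r=\rho+O(\varepsilon)$ and $\alpha(t)=\alpha(\phi_t\xi_0)+O(\varepsilon)$. All bounds are uniform in $\Gamma$ and $T$.*

*Proof.* The first part is an inclination estimate of the type in [De]. Let $t$ be the time at which the point of $\Gamma$ with $u=u_0>0$ reaches $u=\delta$. Then $t<L$ for $u_0=\varepsilon^2$, and $t\to\infty$ as $u_0\to0$.

Suppose $t\ge L$. By (3.1), on $[0,t]$ we have

$$u_0,\ |su|\le e^{-0.9\lambda t},\qquad\int(|s|+|u|)\le K\delta .$$

Gronwall's inequality shows that $\xi$ stays within $K(\varepsilon^{-2}+t)e^{-0.8\lambda t}\le\varepsilon^5$ of the inner orbit of $\xi_0$.

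Let $\hat\xi,\hat s,\hat u$ be the derivatives of $\xi,\log|s|,\log u$ with respect to $\log u_0$. Initially $|\hat\xi|\le\varepsilon^{-2}u_0$, $\hat s=0$ and $\hat u=1$. They satisfy

$$|\dot{\hat\xi}|\le\tfrac\lambda{10}|\hat\xi|+K|su|\big(|\hat\xi|+|\hat s|+|\hat u|\big),$$

$$|\dot{\hat s}|+|\dot{\hat u}|\le K|\hat\xi|+K(|s|+|u|)\big(|\hat s|+|\hat u|\big).$$

As long as $|\hat s|+|\hat u|\le2$, the first inequality gives $|\hat\xi|\le K(\varepsilon^{-2}+t)e^{-0.8\lambda t}$. The second then gives $|\hat s|+|\hat u-1|\le K(\delta+\varepsilon^5)<\frac12$, if $\delta$ was chosen small. So both bounds hold throughout $[0,t]$.

It follows that $dt/d\log u_0=-\hat u/\lambda_u$ is negative and bounded away from zero. Hence $t\in[L,\infty)$ parametrises a subarc of $\Gamma$, whose exit points are

$$(\xi,s)=(\phi_t\xi_0,0)+O_{C^1}(\varepsilon^5).$$

Now apply Proposition 4.1:

$$u^+(t)=-\frac\varepsilon{2\delta}(\omega\cdot\kappa)(\phi_t\xi_0)+O_{C^1}(\varepsilon^2).$$

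By (4.1), $|du^+/dt|\ge c\varepsilon$ near $T$. Thus $u^+$ covers $[-\varepsilon^2,\varepsilon^2]$ monotonically on an interval within $O(\varepsilon)$ of $T$. The image is a graph of slope $O(1/\varepsilon)$, so it is admissible. Moving along the inner flow for time $O(\varepsilon)$ changes $\alpha$ by $O(\varepsilon^2)$, so (4.2) follows from Proposition 4.1.

The last assertion follows from (3.2) inside the chart, and from (2.1) during the bounded time spent outside it. ∎

Put $L_1=L+1+|\tau|$. A *pseudo-orbit* is a sequence of inner arcs, each lasting at least $L_1$ and ending on $\Sigma$, separated by *jumps* $\eta\mapsto\eta'$ satisfying (4.2). We choose the arcs successively, and Lemma 4.2 supplies each jump.

Starting from any admissible curve, this produces nested compact subarcs. A point in their intersection has a true trajectory whose $\alpha$ follows that of the pseudo-orbit within $O(\varepsilon)$. Along it $r=\rho+O(\varepsilon)$, and the elapsed time differs by $O(1)$ per jump. It therefore suffices to construct pseudo-orbits, whatever the error terms in (4.2) may be.

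## 5. Combination of inner and outer dynamics

We show how to increase $\alpha$. To decrease it, change the sign of $k$.

### 5.1. Reaching the surface $\Sigma$

Let $\Sigma_+$ be the part of $\Sigma$ where $k_0/4\le k\le k_0$, and put $Q_+(\alpha)=Q(\alpha,k_0/2)$. By (4.1), there is $\delta_0>0$ such that an inner orbit passing within $\delta_0$ of $Q_+(\alpha)$ meets $\Sigma_+$ within one unit of time, earlier or later.

Let $\mathcal R$ consist of the multiples of $\pi/2$ and the directions whose lines are not $\delta_0/4$-dense in $\mathbb T^2$. It is finite modulo $2\pi$, and its directions have rational slopes. For $\alpha_*\in\mathcal R\cap I$, let $n$ be a primitive integer vector orthogonal to $\mathbf e(\alpha_*)$, and define the *resonant phase*

$$\varphi=n\cdot\big((x,y)-Q_+(\alpha_*)\big)\pmod{2\pi}.$$

**Lemma 5.1.** *There is $K$ such that the following holds for $d\ge K\varepsilon$. If an inner orbit satisfies $\operatorname{dist}(\alpha,\mathcal R)\in[d/2,2d]$ on a time interval of length $K/d$, then it meets $\Sigma_+$ in that interval. For small $d$, the meeting point can be chosen with $\varphi=O(d)$.*

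*Proof.* For small $d$, (3.3) shows that $\dot\varphi$ has constant sign and size comparable to $d$. So $\varphi$ vanishes within time $O(1/d)$. At that moment the point lies on the closed line of direction $\alpha_*$ through $Q_+(\alpha_*)$. Within one more period of that line, the orbit passes at distance $O(d)<\delta_0$ from $Q_+(\alpha)$.

For $d$ bounded below, compactness shows that the linear flow is $\delta_0/2$-dense in bounded time. Over such a time, the inner flow differs from it by $O(\varepsilon)$. ∎

### 5.2. Proof of Theorem 2.1(b)

We work in the sector $|\alpha|\le\pi/3$. The sector around $\pi$ is treated identically. In the sectors around $\pm\pi/2$, use $F_1$ in place of $F_2$ and exchange $x$ and $y$. We pass between sectors at fixed directions outside $\mathcal R$.

Let $R$ be a large constant. For $|\alpha|\ge\frac12R\sqrt\varepsilon$, define $\bar\alpha$, with the sign of $\alpha$, by $\rho\cos\bar\alpha=F_2$. By (3.5) and (4.2),

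$$\bar\alpha-\alpha=O(\varepsilon/|\alpha|),\qquad\dot{\bar\alpha}=O(\varepsilon^2/|\alpha|),\qquad\Delta\bar\alpha=\varepsilon k+O(\varepsilon^2/\alpha^2).\tag{5.1}$$

Here $\Delta$ denotes the change at a jump, and the constants do not depend on $R$.

**Step 1: regular points.** Put $d=\operatorname{dist}(\bar\alpha,\mathcal R)$. Call a point *regular* if $|\bar\alpha|\ge R\sqrt\varepsilon$ and $d\ge R\varepsilon$. At such a point, $d|\alpha|\ge cR\varepsilon$.

During a time $L_1+K/d$, (5.1) shows that $\bar\alpha$ changes by at most $K\varepsilon/R+o(\varepsilon)$, and that $|\alpha-\bar\alpha|\le Kd/R$. For large $R$ we may therefore wait a time $L_1$, apply Lemma 5.1, and jump from $\Sigma_+$. This step increases $\bar\alpha$ by an amount in $[k_0\varepsilon/8,\,2k_0\varepsilon]$. We now fix $R$, and allow later constants to depend on it.

Successive values of $\bar\alpha$ are at least $c\varepsilon$ apart. Thus all the regular steps needed to traverse the sector take a total time at most

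$$\sum\Big(L_1+\frac Kd\Big)\le\frac{KL}\varepsilon+K\sum_{1\le j\le K/\varepsilon}\frac1{j\varepsilon}=O\Big(\frac L\varepsilon\Big).\tag{5.2}$$

**Step 2: resonances $\alpha_*\ne0$.** The last regular step before the zone $|\bar\alpha-\alpha_*|<R\varepsilon$ has $d=O(\varepsilon)$. By Lemma 5.1, we can make it end with $\varphi=O(\varepsilon)$.

During any bounded number of further steps of duration $L_1+O(1)$, we have $\alpha-\alpha_*=O(\varepsilon)$, and hence $\varphi=O(\varepsilon L)=o(1)$. The orbit therefore meets $\Sigma_+$ in every period of the closed line, so such steps are indeed available. Each increases $\bar\alpha$ by at least $k_0\varepsilon/8$. A bounded number of them crosses the zone.

**Step 3: the strong resonance $\alpha=0$.** Put $\alpha=\sqrt\varepsilon\,\beta$. In the slow time $\sqrt\varepsilon\,t$, and for bounded $\beta$, equation (3.3) becomes

$$x'=v\beta+O(\sqrt\varepsilon),\qquad\beta'=\frac{v\hat B}\rho\cos x+O(\sqrt\varepsilon).$$

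This is a perturbed pendulum with energy

$$h=\tfrac12\beta^2-\frac{\hat B\sin x+|\hat B|}\rho,$$

whose separatrix is $h=0$. Since $R$ is large, we arrive with $\beta<0$ and $h\ge1$.

For $\alpha=0$, the arc $\Sigma_+$ is a segment parallel to the $x$-axis. Choose a nondegenerate closed interval $W$ in the interior of its $x$-range, avoiding the saddle of the pendulum. We have $\dot y=v+o(1)$ and $\dot x=O(\sqrt\varepsilon)$. So, while $x\in W$, we can jump once every $L_1+O(1)$ units of time. Each jump gives

$$\Delta h=\sqrt\varepsilon\,k\beta+O(\varepsilon).$$

For $h\ge-c$, with $c$ small, $|\beta|$ is bounded below on $W$. A crossing of $W$ then lasts a time comparable to $\varepsilon^{-1/2}$, during which the inner flow changes $h$ by $O(\sqrt\varepsilon)$.

Put $\sigma=L^{-2}$. In one crossing we can move $h$ in the direction of $\operatorname{sign}\beta$ by any prescribed amount up to $5\sigma$, with error $O(\sqrt\varepsilon)$. Indeed, this requires $O(\sigma\varepsilon^{-1/2})$ jumps, which take a time $O(L^{-1}\varepsilon^{-1/2})$.

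If $h\ge-2\sigma$ and $|h|\ge\sigma/2$, the exact pendulum returns to $W$ in slow time $O(\log L)$. By Gronwall's inequality, the perturbed pendulum follows it with error at most $\sqrt\varepsilon L^K=o(\sigma)$. We can thus proceed as follows.

1. While $h>4\sigma$, lower $h$ by $2\sigma$ at each crossing.
2. At the next crossing, lower $h$ to $-\sigma$. The pendulum then turns back before the saddle and re-enters $W$ with $\beta>0$.
3. Raise $h$ by $2\sigma$ at this and every later crossing, until $h\ge R^2$.

We end with $\sqrt2R\le\beta\le2R$, which is a regular point. There are $O(L^2)$ crossings, and the total time is $O(\varepsilon^{-1/2}L^3)=o(1/\varepsilon)$.

**Conclusion.** Move each $\alpha_j$ by $O(\sqrt\varepsilon)$, so that it is at distance at least $3R\sqrt\varepsilon$ from $\mathcal R$ and at least $\sqrt\varepsilon$ from its predecessor. Apply Steps 1–3 in the appropriate direction until $\bar\alpha$ passes the next target. Each leg ends at a regular point, so the process continues indefinitely. The time bound follows from (5.2), and Section 4.2 gives the true trajectory. ∎

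### 5.3. Proof of Theorem 2.1(c)

By (2.2), each point of the trajectory is within $K\varepsilon^{\theta_0/2}$ of an unperturbed orbit with $r=\rho$ lying on a separatrix or on $\Lambda_0$. For small $c_1$, Gronwall's inequality keeps the two orbits within $\varepsilon^{\theta_0/4}$ for a time $c_1\log(1/\varepsilon)$.

Along the unperturbed orbit, $\int(|p_z|+|\sin\psi|)\,dt\le K$. By (3.4), $F$ changes by $O(\varepsilon)$ in each such time window, provided $\alpha$ stays away from the multiples of $\pi/2$.

The angle $\alpha$ must traverse an interval of fixed length at a fixed distance from those multiples. Across it, $F$ changes by a fixed amount. This takes at least $c/\varepsilon$ windows. ∎

## 6. Verification of the non-degeneracy condition

### 6.1. An exact formula for the Melnikov coefficient

Write $\operatorname{CT}$ for the constant term of a Laurent expansion at $t=0$. Define

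$$\Theta=\frac1t-\mu t+(1+\mu)(1-\zeta)\sum_{n\ge0}\frac{(\mu\zeta)^nt^{2n+1}}{2n+1},$$

$$G(\mu,\zeta)=\operatorname{CT}\Big[e^\Theta\Big(1-\mu t+\frac{(1+\mu)t}{1-\mu\zeta t^2}\Big)\Big].$$

Cauchy's formula on small circles shows that $G$ is entire in $(\mu,\zeta)$. Its Taylor coefficients are real.

**Proposition 6.1.** *For all real $\alpha$,*

$$\cosh\Big(\frac{\pi\nu}2\Big)\operatorname{Re}m(\alpha)+i\sinh\Big(\frac{\pi\nu}2\Big)\operatorname{Im}m(\alpha)=\pi\,G\big(1/\rho,\,e^{-2i\alpha}\big).$$

*In particular, $m(\alpha)=0$ implies $G(1/\rho,e^{-2i\alpha})=0$.*

*Proof.* By continuity we may assume $\sin\alpha\neq0$. Substitute $\sigma=\log\tan(\theta/2)$ in (2.4), so that $\sin\theta=\operatorname{sech}\sigma$ and $\cos\theta=-\tanh\sigma$. Then $m=\int_{\mathbb R}g(\sigma)\,d\sigma$, where

$$g(\sigma)=\exp\Big(i\nu\sigma+\frac{2i}\lambda(\cos\alpha\operatorname{sech}\sigma-\sin\alpha\tanh\sigma)\Big)\Big(1-\frac{i\tanh\sigma}{\lambda\sin\alpha}\Big)\operatorname{sech}\sigma .$$

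In the strip $0\le\operatorname{Im}\sigma\le\pi$, this function decays exponentially at both ends and is singular only at $i\pi/2$. For real $\sigma$,

$$g(\sigma+i\pi)=-e^{-\pi\nu}\,\overline{g(-\sigma)}.$$

The residue theorem gives $m+e^{-\pi\nu}\overline m=2\pi i\operatorname{Res}_{i\pi/2}g$.

Near $i\pi/2$, use the coordinate $U=e^{i\theta}$. Then $\sigma=i\pi/2-2\operatorname{artanh}U$ and $d\theta=dU/(iU)$. Next put

$$\mu=1/\rho,\qquad\zeta=e^{-2i\alpha},\qquad U=-\frac{t\,e^{-i\alpha}}\lambda .$$

The exponent in (2.4) becomes $-\pi\nu/2+\Theta$, and we obtain

$$e^{\pi\nu/2}m+e^{-\pi\nu/2}\overline m=2\pi\operatorname{CT}\Big[e^\Theta\Big(1+\frac{\mu\zeta t+t^{-1}}{1-\zeta}\Big)\Big].$$

Finally, $\operatorname{CT}[e^\Theta\,t\Theta']=0$, where

$$t\Theta'=-\frac1t-\mu t+\frac{(1+\mu)(1-\zeta)t}{1-\mu\zeta t^2}.$$

Adding $t\Theta'/(1-\zeta)$ to the factor that multiplies $e^\Theta$ gives the factor in the definition of $G$. ∎

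### 6.2. A zero-free region

**Lemma 6.2.** *$G(\mu,\zeta)\ne0$ for $0\le\mu\le1$ and $|\zeta|\le1$.*

*Proof.* Put $a=1-(1+\mu)\zeta$, so that $\operatorname{Re}a\ge-1$. Let

$$\Psi_n(a)=\operatorname{CT}\big[t^ne^{1/t+at}\big]=\sum_{l\ge0}\frac{a^l}{l!\,(l+n)!}.$$

Then $G=\sum_n\gamma_n\Psi_n(a)$, where

$$\sum_n\gamma_nt^n=\Big(1+t+(1+\mu)\sum_{l\ge1}(\mu\zeta)^lt^{2l+1}\Big)\exp\Big((1+\mu)(1-\zeta)\sum_{l\ge1}\frac{(\mu\zeta)^lt^{2l+1}}{2l+1}\Big).$$

Here $\gamma_0=\gamma_1=1$ and $\gamma_2=0$. The series is majorised coefficientwise by

$$\Big(1+t+\frac{2t^3}{1-t^2}\Big)\Big(\frac{1+t}{1-t}\Big)^2e^{-4t}=1+t+\tfrac{10}3t^3+\cdots.$$

At $t=\frac12$ the majorant equals $\frac{33}2e^{-2}<\frac94$. Therefore

$$|\gamma_3|\le\tfrac{10}3,\qquad\sum_{n\ge4}|\gamma_n|2^{-n}<\tfrac94-\tfrac32-\tfrac5{12}=\tfrac13.\tag{6.1}$$

The product formula for Bessel functions [Wa, Ch. XV] gives

$$\Psi_n(a)=\frac1{n!}\prod_j\Big(1+\frac a{z_{n,j}}\Big),\qquad z_{n,j}>0 .$$

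Also $\Psi_n'=\Psi_{n+1}$ and $\Psi_n=(n+1)\Psi_{n+1}+a\Psi_{n+2}$. Hence

$$\frac{\Psi_{n+1}}{\Psi_n}=\sum_j\frac1{a+z_{n,j}},\qquad\sum_j\frac1{z_{n,j}}=\frac1{n+1},\qquad z_{n,j}\ge n+1 .$$

For $n\ge1$ and $\operatorname{Re}a\ge-1$, it follows that $\Psi_n(a)\ne0$ and

$$\Big|\frac{\Psi_{n+1}(a)}{\Psi_n(a)}\Big|\le q_n:=\frac{\Psi_{n+1}(-1)}{\Psi_n(-1)}=\sum_j\frac1{z_{n,j}-1}\le\frac1n .$$

The recurrence gives $1/q_n=n+1-q_{n+1}$, so $q_n\le\frac{n+1}{n(n+2)}$. Multiplying these bounds,

$$|\Psi_n/\Psi_1|\le\frac{2n}{(n+1)!}.$$

This is $\frac14$ for $n=3$, and at most $\frac{16}{15}2^{-n}$ for $n\ge4$. Moreover,

$$\operatorname{Re}\frac{\Psi_0}{\Psi_1}=1+\sum_j\operatorname{Re}\frac a{a+z_{1,j}}\ge1-q_1\ge\frac13 .$$

Combining these estimates with (6.1),

$$\operatorname{Re}\frac G{\Psi_1}\ge\frac13+1-\frac56-\frac{16}{45}=\frac{13}{90}>0 .\qquad∎$$

### 6.3. Proof of Theorem 2.1(a)

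For every complex $\mu$,

$$G(\mu,0)=\operatorname{CT}\big[e^{t+1/t}(1+t)\big]=\Psi_0(1)+\Psi_1(1)>0.\tag{6.2}$$

So $G(\mu,\cdot)$ is a nonzero entire function and has finitely many zeros on the unit circle. By Proposition 6.1, $Z_E$ is finite modulo $2\pi$.

If $E\ge2$, then $1/\rho\le1$, and Lemma 6.2 shows that $Z_E$ is empty.

To prove discreteness, consider the analytic set

$$\mathcal Z=\{(\mu,\zeta)\in\mathbb C\times\mathbb C^*:G(\mu,\zeta)=G(\mu,1/\zeta)=0\}.$$

Since $G$ has real coefficients, each zero of $m$ gives a point $(1/\rho,e^{-2i\alpha})\in\mathcal Z$. By (6.2), both $\zeta$ and $1/\zeta$ are bounded away from zero on $\mathcal Z$ when $\mu$ is bounded. The projection $\mathcal Z\to\mathbb C$ is therefore proper.

By Remmert's theorem, the image of an analytic set under a proper holomorphic map is analytic [Ch]. The image here omits $\mu=0$, by Lemma 6.2, because one of $\zeta$ and $1/\zeta$ lies in the closed unit disc. It is thus a closed discrete subset of $\mathbb C$. Consequently $\mathcal E$ can accumulate only where $\mu=\infty$, that is, at $E=1/2$. ∎

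## 7. Drift at low energies

For $E\le1/2$ the torus $\Lambda_0$ is absent. We use instead a circle of closed orbits along which $H_0$ fails to be steep in the sense of [Ne]. The resulting motion is akin to the superbanana drift of trapped particles in plasma physics [He].

### 7.1. A circle of closed orbits

Let $0<v=\sqrt{2E}\le1$ and $\chi=z-\alpha$. For $1-v<r<1+v$, the pendulum on $H_0=E$ librates around $\chi=0$. Its amplitude $\chi_0$ satisfies

$$\mathsf k^2:=\sin^2\frac{\chi_0}2=\frac{v^2-(1-r)^2}{4r}\le\frac{2-r}4.\tag{7.1}$$

Its action $J_0(r)$ is positive and analytic, and tends to zero at both ends of the interval. So it has an isolated maximum $J_*=J_0(r_*)$.

Take action-angle variables $(X,Y,\vartheta;p,J)$, in which $(x,y)-(X,Y)$ depends only on $(\vartheta,p,J)$. Then $H_0=H_0(r,J)$ with $\partial_JH_0>0$. Writing $\langle\cdot\rangle$ for the average over $\vartheta$, the mean horizontal velocity is

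$$\partial_rH_0\,\mathbf e=(r-\langle\cos\chi\rangle)\,\mathbf e .$$

It vanishes at $(r_*,J_*)$, so the corresponding orbits are closed. On them, define the analytic function

$$N(\alpha)=\big\langle e^{i(x-X)}(\dot z-i\dot y)\big\rangle .$$

**Lemma 7.1.** *$N(0)\ne0$.*

*Proof.* Let $\alpha=0$, $r=r_*$ and $w=p_z/r$. Then $\dot x=-\sin\chi=\dot w$ and $\dot z=rw$. Energy conservation and $\langle\dot y\rangle=0$ give

$$\dot y=-\tfrac r2\big(w^2-\langle w^2\rangle\big).$$

The distribution of $w$ is even. Hence, up to a factor of modulus $r$, $N(0)$ equals

$$\Big\langle w\sin w-\tfrac12\big(w^2-\langle w^2\rangle\big)(1-\cos w)\Big\rangle\ \ge\ \Big\langle w\sin w\,\Big(1-\frac w2\tan\frac w2\Big)\Big\rangle .$$

The right side is positive if $|w|<\pi/2$ throughout the orbit, which we now check.

Let $\mathsf K,\mathsf E$ be the complete elliptic integrals of modulus $\mathsf k$, and put $\mathsf k'=\sqrt{1-\mathsf k^2}$. The Cauchy–Schwarz inequality gives $\mathsf{EK}\ge\pi^2/4$. Gauss's arithmetic-geometric mean formula gives $\mathsf K\le\pi/(2\sqrt{\mathsf k'})$. Therefore

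$$r=\langle\cos\chi\rangle=2\mathsf E/\mathsf K-1\ge2\mathsf k'-1 .$$

With (7.1), this yields $4\mathsf k'^2-2\mathsf k'-1\ge0$, so $\mathsf k'>4/5$. Thus $r>3/5$ and $\mathsf k^2<9/25$, and

$$w^2/4\le\mathsf k^2/r<3/5<\pi^2/16 .\qquad∎$$

### 7.2. Proof of Theorem 2.2

The first-order part of $H$ is

$$H_1=-\hat B\operatorname{Re}\big[e^{ix}(\dot z-i\dot y)\big]-\hat C\operatorname{Re}\big[e^{iy}(\dot x-i\dot z)\big],$$

where the velocities are the unperturbed ones. Its only harmonics in $(X,Y)$ are $e^{\pm iX}$ and $e^{\pm iY}$. Near $(r_*,J_*)$, the divisors $l\,\partial_JH_0\pm\partial_{p_j}H_0$ with $l\ne0$ are bounded away from zero. One step of averaging, by a canonical change $O(\varepsilon)$-close to the identity, gives

$$H=H_0(r,J)+\varepsilon V(X,Y,p,J)+O_{C^1}(\varepsilon^2),\qquad V=\langle H_1\rangle .$$

At $(r_*,J_*)$, the function $V$ is a sum of two sinusoids in $X$ and $Y$. By rotational symmetry, their amplitudes are $|\hat BN(\alpha)|$ and $|\hat CN(\alpha+\pi/2)|$. By Lemma 7.1, we can fix $\alpha_0$ for which both are nonzero. Let $V_0(X,Y)$ be the resulting function. It has a nondegenerate minimum.

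Near that minimum, choose a point $q_0$ where, with the directions taken at $\alpha_0$,

$$\partial_{\mathbf e}V_0=0,\qquad\partial_{\mathbf e}^2V_0>0,\qquad\partial_{\mathbf e^\perp}V_0\ne0 .$$

Choose $a_0>0$ so that $\partial_{\mathbf e^\perp}V_0\ne0$ on the segment $q_0+a\,\mathbf e(\alpha_0)$, $|a|\le a_0$, and so that $V_0>V_0(q_0)$ at both ends of the segment.

Write $(X,Y)=q_0+a\,\mathbf e(\alpha)+b\,\mathbf e^\perp(\alpha)$. While $a,b$ are bounded and $(r,J)$ is near $(r_*,J_*)$,

$$\dot J=O(\varepsilon^2),\qquad\dot b=O(\varepsilon),\qquad\dot\alpha=-\frac\varepsilon r\,\partial_{\mathbf e^\perp}V+O(\varepsilon^2).$$

We can factor $H_0-E=\Omega\cdot(J-J_0(r))$ with $\Omega>0$ smooth. The equation $H=E$ then gives

$$\frac{J_*-J_0(r)}\varepsilon+\frac V\Omega=\frac{J_*-J}\varepsilon+O(\varepsilon).\tag{7.2}$$

The first term on the left is nonnegative. The right side changes by $O(\varepsilon+\varepsilon t)$ in time $t$.

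Take initial conditions on $H=E$ with $\vartheta$ arbitrary and

$$|a|,\ |b|,\ |\alpha-\alpha_0|\le c_1,\qquad|r-r_*|\le c_1\sqrt\varepsilon .$$

They have measure at least $c\sqrt\varepsilon$, and initially $J_*-J_0(r)\le Kc_1^2\varepsilon$.

Consider times $t\le c_1/\varepsilon$ before $|a|$ reaches $a_0$. Then $b$ and $\alpha-\alpha_0$ are $O(c_1)$. By (7.2), we have $J-J_*=O(\varepsilon)$, $r=r_*+o(1)$, and

$$V_0\big(q_0+a\,\mathbf e(\alpha_0)\big)\le V_0(q_0)+O(c_1)+o(1).$$

For small $c_1$, this prevents $|a|$ from reaching $a_0$. Hence $\dot\alpha$ has constant sign and $|\dot\alpha|\ge c\varepsilon$ on $[0,c_1/\varepsilon]$. Undoing the averaging changes $p$ by $O(\varepsilon)$, and the theorem follows with $T_0=c_1$. ∎

## References

- [Ar] V. I. Arnold, Instability of dynamical systems with several degrees of freedom, *Soviet Math. Dokl.* 5 (1964).
- [BBB] M. Berti, L. Biasco, P. Bolle, Drift in phase space: a new variational mechanism with optimal diffusion time, *J. Math. Pures Appl.* 82 (2003).
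- [Ch] E. M. Chirka, *Complex Analytic Sets*, Kluwer, 1989.
- [CL] Q. Chen, R. de la Llave, Analytic genericity of diffusing orbits in a priori unstable Hamiltonian systems, *Nonlinearity* 35 (2022).
- [De] B. Deng, Homoclinic bifurcations with nonhyperbolic equilibria, *SIAM J. Math. Anal.* 21 (1990).
- [DLS06] A. Delshams, R. de la Llave, T. M. Seara, A geometric mechanism for diffusion in Hamiltonian systems overcoming the large gap problem, *Mem. Amer. Math. Soc.* 179 (2006).
- [DLS08] A. Delshams, R. de la Llave, T. M. Seara, Geometric properties of the scattering map of a normally hyperbolic invariant manifold, *Adv. Math.* 217 (2008).
- [DT] M. N. Davletshin, D. V. Treschev, Arnold diffusion in a neighborhood of strong resonances, *Proc. Steklov Inst. Math.* 295 (2016).
- [Fe] N. Fenichel, Persistence and smoothness of invariant manifolds for flows, *Indiana Univ. Math. J.* 21 (1971); Asymptotic stability with rate conditions II, *ibid.* 26 (1977).
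- [GLS] M. Gidea, R. de la Llave, T. M. Seara, A general mechanism of diffusion in Hamiltonian systems: qualitative results, *Comm. Pure Appl. Math.* 73 (2020).
- [GT] V. Gelfreich, D. Turaev, Arnold diffusion in a priori chaotic symplectic maps, *Comm. Math. Phys.* 353 (2017).
- [Gu] A. Gulkanov, The Arnold diffusion conjecture for generic analytic Hamiltonian systems with three or more degrees of freedom, arXiv:2612.36634.
- [He] P. Helander, Theory of plasma confinement in non-axisymmetric magnetic fields, *Rep. Prog. Phys.* 77 (2014).
- [HPS] M. Hirsch, C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Math. 583, 1977.
- [Jo] C. K. R. T. Jones, Geometric singular perturbation theory, in Lecture Notes in Math. 1609, 1995.
- [LP13] A. Luque, D. Peralta-Salas, Motion of charged particles in ABC magnetic fields, *SIAM J. Appl. Dyn. Syst.* 12 (2013).
- [LP17] A. Luque, D. Peralta-Salas, Arnold diffusion of charged particles in ABC magnetic fields, *J. Nonlinear Sci.* 27 (2017); arXiv:1509.04141.
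- [Ne] N. N. Nekhoroshev, An exponential estimate of the time of stability of nearly integrable Hamiltonian systems, *Russian Math. Surveys* 32 (1977).
- [Tr04] D. Treschev, Evolution of slow variables in a priori unstable Hamiltonian systems, *Nonlinearity* 17 (2004).
- [Tr12] D. Treschev, Arnold diffusion far from strong resonances in multidimensional a priori unstable Hamiltonian systems, *Nonlinearity* 25 (2012).
- [Wa] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge, 1944.
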